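\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}[theorem]{Hypothesis}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Normal subgroups of $M$-groups of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dornhoff asked whether normal subgroups of $M$-groups are $M$-groups. For groups of odd order, we show that the answer is yes when the Fitting height is at most $3$, when the derived length is at most $4$, and when the Fitting quotient has abelian Sylow subgroups. There is no restriction on the number of primes involved. The proof counts the characters that have a fixed generalized vertex, using roots of unity as weights. The question for arbitrary groups of odd order remains open.
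\end{abstract}

\section{Introduction}

Suppose that $G$ is a finite group. A character of $G$ is \emph{monomial} if it is induced from a linear character of a subgroup, and $G$ is an \emph{$M$-group} if every member of $\Irr(G)$ is monomial. In 1967, Dornhoff \cite{Do} proved that normal Hall subgroups of $M$-groups are $M$-groups, and asked whether the same holds for all normal subgroups. Dade \cite{D1} and van der Waall \cite{W} found a counterexample of even order. It is conjectured that there is none of odd order (see the introduction of \cite{L1}).

This conjecture is known for nilpotent-by-supersolvable groups by Parks \cite{P}, for groups with a Sylow tower by Gunter \cite{Gu}, and for groups of order $p^aq^b$ by Loukaki \cite{L1} (see also \cite{Le}). A shorter argument in \cite{L2} treats Fitting height $3$, again for two primes. We do not prove the conjecture in full. We prove it for the following class of groups, which is closed under subgroups and in which both the Fitting height and the number of primes are unbounded.

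\begin{thm}\label{A}
Let $G$ be an $M$-group of odd order. Suppose that $G$ has normal subgroups $F\le L$ such that $F$ and $G/L$ are nilpotent and each Sylow subgroup of $L/F$ is either abelian or normal. Then every subnormal subgroup of $G$ is an $M$-group.
\end{thm}

\begin{cor}\label{B}
Let $G$ be an $M$-group of odd order. Every subnormal subgroup of $G$ is an $M$-group in each of the following cases.
\begin{enumerate}
\item[(a)] $G$ has Fitting height at most $3$.
\item[(b)] $G/F(G)$ has abelian Sylow subgroups.
\item[(c)] $G$ has derived length at most $4$.
\end{enumerate}
\end{cor}

Part (a) contains the odd order theorem of Parks. The theorems of Gunter and Loukaki neither contain Theorem \ref{A} nor follow from it.

We use generalized vertices, as in the work of Cossey and Lewis \cite{CL} on lifts of Brauer characters. Fix a prime $q$. Suppose that $\chi$ is induced from the product of a $q'$-special character and a $q$-special character $\beta$ of a subgroup with Sylow $q$-subgroup $U$. Then $(U,\beta_U)$ is a \emph{generalized vertex} for $\chi$. In \cite{CL}, characters are sorted by vertex using Clifford theory, and are then counted one vertex at a time under the action of the stabilizer of the vertex. We use a similar scheme to obtain the following restriction on vertices in $M$-groups. We write $G_\sigma$ for the stabilizer of $\sigma$ in $G$.

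\begin{thm}\label{C}
Let $G$ be an $M$-group of odd order with normal subgroups $S\le X\le L$. Suppose that $S$ and $L/X$ are $q'$-groups, that $X/S$ is a $q$-group, and that $G/L$ is nilpotent. Assume that $S$ is nilpotent or that $X/SO_q(X)$ is abelian. Let $\sigma\in\Irr(S)$ and $\delta\in\Irr(X_\sigma/S)$. If a $q'$-subgroup $A$ fixes $\sigma$ and $\delta$, then $\delta$ is induced from an $A$-invariant linear character of an $A$-invariant subgroup.
\end{thm}

Loukaki's strategy is to replace a character by another one with the same stabilizer in a suitable subgroup, and with the additional property that it extends. We keep her idea of replacement. However, as she reports in \cite{L1}, Dade showed that her replacement theorem fails when more than two primes are involved. We ask for much less than extendibility: only that a single coset be good in the sense of Gallagher \cite{Ga}. We show that such a replacement exists by counting.

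For commuting $x,y\in G_\sigma/S$, Isaacs \cite{I1} defined a root of unity $\omega_\sigma(x,y)$, which is $1$ exactly when $\sigma$ extends to the preimage of $\gen{x,y}$. The key step is the following weighted form of Glauberman's comparison of characters and classes under coprime action.

\begin{thm}\label{D}
Let $S$ be a normal $q'$-subgroup of a group $G$ of odd order, and let $D_0\le D$ be $q$-subgroups of $G/S$. Let $x,y\in G/S$ be commuting $q'$-elements such that $y$ centralizes $D$ and $x$ normalizes $D$ and $D_0$. Then the sum of $\omega_\sigma(x,y)$ over the $\gen{x,y}$-invariant $\sigma\in\Irr(S)$ with $D_\sigma=D_0$ is a nonnegative integer.
\end{thm}

The example of Dade and van der Waall has order $2^9\cdot 7$, and hence Fitting height at most $3$. So Theorem \ref{A} is false for groups of even order.

\section{Generalized vertices}

From now on, all groups have odd order, and so are solvable, and $q$ is an odd prime. We use freely the results of \cite{I2} on Clifford theory, extensions and coprime action, and the basic theory of special characters \cite{Gj,I3,I4}.

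Let $S\lhd X$, where $S$ is a $q'$-group and $X/S$ is a $q$-group. For $\sigma\in\Irr(S)$, we write $\hat\sigma$ for the unique $q'$-special extension of $\sigma$ to $X_\sigma$. The irreducible characters of $X$ over $\sigma$ are the characters $(\hat\sigma\delta)^X$ with $\delta\in\Irr(U)$, where $U=X_\sigma/S$. If we identify $U$ with a Sylow $q$-subgroup of $X_\sigma$, then $(U,\delta)$ is a generalized vertex for $(\hat\sigma\delta)^X$.

A symplectic $\mathbb F_qG$-module is \emph{hyperbolic} if it has a submodule $W$ with $W=W^\perp$, and \emph{anisotropic} if it has no nonzero submodule with $W\le W^\perp$. We need two results of Dade \cite{D3}. For the first assertion of (a), see also Theorem 10.1 of \cite{I4}.

\begin{theorem}[Dade]\label{dade}
\begin{enumerate}
\item[(a)] Let $\chi\in\Irr(G)$ be monomial of $q$-power degree. Then every character that induces $\chi$ is monomial, and so is every irreducible constituent of the restriction of $\chi$ to a normal subgroup.
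\item[(b)] A symplectic $\mathbb F_qG$-module that is hyperbolic for a subgroup of $q$-power index is hyperbolic for $G$.
\end{enumerate}
\end{theorem}

Call a normal $q$-subgroup $E$ of $G$ \emph{reduced} if $Z(E)$ is cyclic, is central in $G$, and contains every abelian normal subgroup of $G$ that lies in $E$. It is well known that commutation then makes $E/Z(E)$ an anisotropic symplectic $\mathbb F_qG$-module. Each faithful linear character of $Z(E)$ lies under a unique irreducible character of $E$.

Let a $q'$-group $A$ act on a $q$-group $U$ and fix $\delta\in\Irr(U)$. We say that $\delta$ is \emph{$A$-monomial} if it is induced from an $A$-invariant linear character of an $A$-invariant subgroup. Equivalently, the extensions of $\delta$ to $U\rtimes A$ are monomial. By Theorem \ref{dade}(a):
\begin{equation}\label{ind}
\text{if an $A$-invariant $\psi$ induces $\delta$, then $\delta$ is $A$-monomial exactly when $\psi$ is.}
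\end{equation}
For $y\in A$, let $\delta_y\in\Irr(C_U(y))$ be the Glauberman correspondent of $\delta$ with respect to $\gen y$. Part (c) of the next lemma is what will allow us to apply Theorem \ref{D}.

\begin{lemma}\label{witt}
Let $A$, $U$ and $\delta$ be as above.
\begin{enumerate}
\item[(a)] If $\delta$ is $\gen a$-monomial for every $a\in A$, then $\delta$ is $A$-monomial.
\item[(b)] If $A$ is abelian and $\delta$ is $A$-monomial, then so is $\delta_y$ for every $y\in A$.
\item[(c)] Suppose that $A=\gen{a,b}$ is abelian and $\delta$ is not $A$-monomial. Then there are $x=a^ib^j$ and $y=a^kb^l$ with $il-jk=1$ such that $\delta_y$ is not $A$-monomial.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an $A$-invariant pair $(U_1,\psi)$ with $\psi^U=\delta$ and $|U_1|$ minimal, and let $E=U_1/\ker\psi$. The restriction of $\psi$ to an $A$-invariant abelian normal subgroup of $E$ has an $A$-invariant constituent. By minimality, this constituent is $E$-invariant. So $E$ is reduced in $E\rtimes A$. Put $V=E/Z(E)$. The subgroups of $E$ having a linear character that induces $\psi$ are the preimages of the subspaces $W=W^\perp$. By \eqref{ind} and coprime action, for $B\le A$, the character $\delta$ is $B$-monomial if and only if $V$ is hyperbolic for $B$.

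The Glauberman correspondence respects irreducible induction \cite{IN}, so $\psi_y$ induces $\delta_y$. Also $C_E(y)/Z(E)=C_V(y)$ is nondegenerate. Hence, for abelian $A$, the character $\delta_y$ is $A$-monomial if and only if $C_V(y)$ is hyperbolic.

Next, $V$ is hyperbolic if and only if every self-dual simple module has even multiplicity in it. Indeed, the homogeneous components that are not self-dual come in dual pairs, and the trivial component has even dimension. Since $|A|$ is odd, any other self-dual component corresponds to a Hermitian space over a finite field, which is hyperbolic exactly when its dimension is even.

By Artin's theorem, $|A|1_A=\sum n_C(1_C)^A$ with $n_C\in\mathbb Z$ and $C$ cyclic. So $|A|[V]=\sum n_C[(V_C)^A]$ in the Grothendieck group. If each $V_C$ is hyperbolic, then the right side has the form $w+w^*$. As $|A|$ is odd, (a) follows. Part (b) holds because $C_V(y)$ is a sum of homogeneous components of $V$.

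For (c), let $V_1$ be a self-dual simple module of odd multiplicity. Then $A/C_A(V_1)$ is cyclic, so the kernel of the map $\mathbb Z^2\to A/C_A(V_1)$ given by $a$ and $b$ contains a primitive vector $(k,l)$. For $y=a^kb^l$, the multiplicity of $V_1$ in $C_V(y)$ is odd.
\end{proof}

We say that an irreducible character is \emph{$q$-monomial} if it is induced from a character of $q'$-degree. The monomial case of the next lemma is Problem 6.11 of \cite{I2}.

\begin{lemma}\label{cliff}
Let $N\lhd G$, $\lambda\in\Irr(N)$ and $\chi\in\Irr(G\mid\lambda)$, and let $\chi_\lambda$ be the Clifford correspondent.
\begin{enumerate}
\item[(a)] If $\lambda$ is linear and $\chi$ is monomial (or $q$-monomial), then so is $\chi_\lambda$.
\item[(b)] If $N$ is a $q'$-group and $\chi$ is $q$-monomial, then so is $\chi_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\chi=\eta^G$ with $\eta\in\Irr(J)$. After conjugation, $\eta^{JN}$ lies over $\lambda$, and its Clifford correspondent $\xi$ induces $\chi_\lambda$. In (b), $\xi$ has $q'$-degree if $\eta$ has. In (a), we may assume that $N$ is abelian. Replacing $\eta$ at the outset by a Clifford correspondent, we may also assume that $\eta_{J\cap N}=\eta(1)\mu$. Then $(\eta^{JN})_N=\eta(1)\mu^N$, so $\xi(1)=\eta(1)$.
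\end{proof}

The last lemma of this section transfers monomiality from a character to its vertex.

\begin{lemma}\label{vertex}
Let $S\le X$ be normal in $T$. Suppose that $S$ is a $q'$-group, $X/S$ is a $q$-group, and $T/X$ has a normal $q$-complement. Let $\sigma\in\Irr(S)$ be $T$-invariant, let $\delta\in\Irr(X/S)$, and let $\xi\in\Irr(T_\delta\mid\hat\sigma\delta)$. Suppose that $\xi^T$ is $q$-monomial. If $x\in T_\delta$ is a $q'$-element and $\xi$ does not vanish identically on $Xx$, then $\delta$ is $\gen x$-monomial.
\end{lemma}

\begin{proof}
Write $\xi^T=\eta^T$, where $\eta\in\Irr(J)$ has $q'$-degree and $J$ is minimal subject to containing $S$. Then $\eta$ is homogeneous on the terms of a chief series of $J$ through $S$, from $S$ up. So $\eta=\alpha\beta$, where $\alpha$ is $q'$-special and $\beta$ is $q$-special and linear. By Corollary 4.2 of \cite{I3}, $\alpha$ extends to a character of $JX$ over $\hat\sigma$, which we also call $\alpha$. Thus $\eta^{JX}=\alpha\beta_1$, where $\beta_1=\beta^{JX}$ is an irreducible monomial character of $JX/S$ of $q$-power degree.

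After conjugation, $\beta_1$ lies over $\delta$. Its Clifford correspondent $\beta_2$ on $J_2=(JX)_\delta$ is monomial by Theorem \ref{dade}(a), and $\xi=(\alpha_{J_2}\beta_2)^{T_\delta}$. Since $\xi$ does not vanish on $Xx$, we may conjugate in $T_\delta$ and assume that $x\in J_2$.

Let $O/X$ be the normal $q$-complement of $J_2/X$. An irreducible constituent of $(\beta_2)_O$ has $q$-power degree, so it extends $\delta$. It is monomial by Theorem \ref{dade}(a). Its restriction to $X\gen x$ is irreducible, and hence monomial.
\end{proof}

\section{Counting characters}

Let $S\lhd G$ and $\sigma\in\Irr(S)$. We regard the elements of $G/S$ as cosets. Let $x,y\in G_\sigma/S$ commute, and let $\tilde\sigma$ extend $\sigma$ to the preimage of $\gen y$. Then $\omega_\sigma(x,y)$ is defined by
\[
\tilde\sigma(g^h)=\omega_\sigma(x,y)\,\tilde\sigma(g)\qquad(g\in y,\ h\in x).
\]
This form is alternating, and $\omega_\sigma(x,\cdot)$ is a linear character of the centralizer of $x$ in $G_\sigma/S$ (see Section 2 of \cite{I1}). In particular, $\omega_\sigma(x,y)=1$ when $x$ and $y$ have coprime orders.

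The form depends only on the cohomology class determined by $\sigma$. By a theorem of Dade \cite{D2} (see \cite{T} for a proof), the Glauberman correspondence for a group of prime power order preserves this class. Applying this along a characteristic series gives the following.

\begin{theorem}[Dade]\label{glau}
Let $S\lhd G$ and $R\le G$ have coprime orders, and identify $N_G(R)/C_S(R)$ with $N_{G/S}(RS/S)$. The Glauberman correspondence $\sigma\mapsto\sigma^*$ with respect to $R$ commutes with the action of this group. If $x$ and $y$ are commuting elements of it that fix $\sigma$, then $\omega_\sigma(x,y)=\omega_{\sigma^*}(x,y)$.
\end{theorem}

We can now prove the counting theorem from the introduction.

\begin{proof}[Proof of Theorem \ref{D}]
The group $D\gen x$ permutes the $S$-classes in the coset $y$. We show that the sum equals the number of these classes that are fixed by $x$ and have stabilizer $D_0$ in $D$. The stabilizer in $D$ of an $x$-invariant class or character is normalized by $x$. By M\"obius inversion, it therefore suffices to prove the following for each $x$-invariant $D_1\le D$: the sum of $\omega_\sigma(x,y)$ over the $\sigma$ fixed by $x$, $y$ and $D_1$ equals the number of classes in $y$ fixed by $x$ and $D_1$.

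Let $R$ be a Sylow $q$-subgroup of the preimage of $D_1$, and put $C=C_S(R)$. Since $y$ centralizes $D_1$, the set $y_1=y\cap N_G(R)$ consists of the elements of $y$ that centralize $R$. By Glauberman's lemma, intersection with $y_1$ is a bijection from the $D_1$-invariant $S$-classes in $y$ to the $C$-classes in $y_1$. Together with Theorem \ref{glau}, this reduces us to the case $D_1=1$.

Choose an extension $\tilde\sigma$ of each $y$-invariant $\sigma$. The restrictions of the $\tilde\sigma$ to $y$ form a basis for the functions on $y$ that are constant on $S$-classes. In this basis, the trace of $x$ is $\sum\omega_\sigma(x,y)$. In the basis of characteristic functions, it is the number of fixed classes.
\end{proof}

A second comparison of characters and classes shows that a vertex subgroup arising from a normal subgroup of $S$ also arises from $S$.

\begin{lemma}\label{up}
Let $S_0\le S\le X$ be normal in $G$, where $S$ is a $q'$-group and $X/S$ is a $q$-group. Let $\sigma\in\Irr(S_0)$, and let $y\in G_\sigma$ be a $q'$-element. Then some $y$-invariant $\tau\in\Irr(S)$ has $X_\tau=SX_\sigma$.
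\end{lemma}

\begin{proof}
Let $U$ be a Sylow $q$-subgroup of $X_\sigma$. Multiplying $y$ by an element of $S_\sigma$, we may assume that it normalizes $U$. Put $X_1=N_X(U)/U$.

Let $C$ be either $C_{S_0}(U)$ or $C_S(U)$, and let $k$ be an algebraically closed field of characteristic $q$. The class sums and the primitive idempotents are two bases of $Z(kC)$ that are permuted by $X_1$ and $y$. For each basis, the image of the operator $\sum_{g\in X_1}g$ has a basis consisting of the sums over the $X_1$-orbits with $q'$-stabilizers. We evaluate the Brauer character of this image at $y$. This shows that $y$ fixes equally many such orbits on $\Irr(C)$ and on the classes of $C$.

The Glauberman correspondent of $\sigma$ gives such an orbit on $\Irr(C_{S_0}(U))$. So there is one on the classes of $C_{S_0}(U)$, hence on the classes of $C_S(U)$, and hence on $\Irr(C_S(U))$. By Glauberman's lemma, $y$ fixes a member $\tau^*$ of this last orbit. Let $\tau\in\Irr(S)$ correspond to $\tau^*$. Then $U$ is a Sylow subgroup of its normalizer in $X_\tau$, so $X_\tau=SU$.
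\end{proof}

The next two lemmas deal with the case where $S$ is nilpotent. They should be compared with the replacement theorems of \cite{L1,L2}, which concern groups whose order involves only $p$ and $q$.

\begin{lemma}\label{vector}
Let $H=Q\gen a$, where $Q$ is a normal $q$-subgroup and $a$ is a $q'$-element. Let $W$ be a finite $\mathbb F_pH$-module, where $p\ne q$ is odd. Then some $v\in C_W(a)$ has $C_Q(v)=C_Q(C_W(a))$.
\end{lemma}

\begin{proof}
We work by induction on $\dim W$. We may assume that $W$ is faithful and indecomposable, and that $C_W(a)\neq0$.

Suppose first that every abelian normal subgroup of $H$ in $Q$ acts homogeneously. These subgroups are then cyclic, so $Q'\le Z(Q)$ by P.~Hall's theorem on such groups. Let $0\ne v\in C_W(a)$. Then $C_Q(v)\cap Z(Q)=1$, so $C_Q(v)Z(Q)$ is an abelian normal subgroup of $H$. It is therefore cyclic, and $C_Q(v)=1$.

Otherwise, $W=W_1\oplus\dots\oplus W_n$, where $n>1$ and $H$ permutes the summands primitively. Let $Q_1$ be the kernel of the action of $Q$ on the summands. From each $\gen a$-orbit of summands, say of length $m$, choose one member $W_i$. By induction, choose $v_i\in C_{W_i}(a^m)$ with $C_{Q_1}(v_i)=C_{Q_1}(C_{W_i}(a^m))$, taking $v_i\ne0$ if $C_{W_i}(a^m)\ne0$. Let $v$ be the sum of all the distinct $\gen a$-translates of these vectors. Then $v\ne0$ and $C_{Q_1}(v)=C_{Q_1}(C_W(a))$. It suffices to arrange that $C_Q(v)\le Q_1$.

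If $Q_1<Q$, then $Q/Q_1$ is regular on the summands, $a$ acts irreducibly on $Q/Q_1$, and $a$ fixes a summand, say $W_1$. If $C_Q(v)\not\le Q_1$, then $C_Q(v)$ is transitive on the summands, so the components of $v$ are nonzero and $H$-conjugate. As $|H|$ is odd, $-v_1$ is not conjugate to $v_1$. Replacing $v_1$ by $-v_1$ completes the proof.
\end{proof}

\begin{lemma}\label{nilp}
Let $P$ be a normal $p$-subgroup of $G$, and let $\bar Q$ be a normal $q$-subgroup of $G/P$, where $p\ne q$. Let $a\in G/P$ be a $q'$-element that fixes $\sigma\in\Irr(P)$, and put $B=C_{G/P}(a)$. Then there is an $a$-invariant $\rho\in\Irr(P)$ such that $\bar Q_\rho\le\bar Q_\sigma$ and $\omega_\rho(a,b)=1$ for all $b\in B_\rho$.
\end{lemma}

\begin{proof}
Let $K=Q\gen r$ be a Hall $p'$-subgroup of the preimage of $\bar Q\gen{a_{p'}}$, where $Q$ maps onto $\bar Q$ and $r$ maps to $a_{p'}$. By the Frattini argument, each $b\in B$ has a representative that normalizes $K$. Such a representative centralizes $r$.

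Put $D=C_P(r)$ and $Q_0=C_Q(D)$. By the Glauberman correspondence, $\gen r$ and $Q_0\gen r$ fix equally many characters of $P$. So $Q_0$ fixes every $r$-invariant character of $P$, including $\sigma$. We find $\rho$ with $Q_\rho=Q_0$, by induction on $|P|$. The case $P=1$ is trivial.

Let $Z\le P$ be minimal normal in $G$, and put $V=C_Q(DZ/Z)$. By induction, there is an $a$-invariant $\rho_0\in\Irr(P/Z)$ with $Q_{\rho_0}=V$ and with $\omega_{\rho_0}(a,\cdot)$ trivial. Since $D\le C_P(V)Z=C_P(V)\times[Z,V]$, we have $D=C_D(V)\times Z_1$, where $Z_1=C_{[Z,V]}(r)$.

By Lemma \ref{vector}, choose an $a$-invariant $\lambda\in\Irr([Z,V])$ such that $V_\lambda$ fixes all $a$-invariant characters of $[Z,V]$. Extend $\lambda$ to $Z$, trivially on $C_Z(V)$. Now $[Z,V_\lambda]$ has no nontrivial $a$-invariant character. As $a_p$ is a $p$-element, it has no nontrivial $r$-invariant character either. So $V_\lambda$ centralizes $Z_1$, and thus $V_\lambda\le Q_0$. Conversely, $Q_0$ fixes every $r$-invariant character of $Z$. Hence $V_\lambda=Q_0$.

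Let $G_1=\{g\in C_G(r)\mid gP\in B_\lambda\}$. Then $G_1=DN_{G_1}(V)=Z_1\rtimes N_{G_1}(V)$. So $\lambda_{Z\cap D}$ extends to a linear character $\tilde\lambda$ of $G_1$.

Fix $b\in B_\lambda$ and an $\gen{a,b}$-invariant subgroup $V_1\le Q_\lambda$. Consider the characters of $P$ fixed by $V_1$, $a$ and $b$. Pass to their Glauberman correspondents with respect to $V_1\gen r$, multiply by the restriction of $\tilde\lambda$, and pass back. This is a bijection from those lying over $1_Z$ to those lying over $\lambda$. By Theorem \ref{glau}, it preserves $\omega(a,b)$. M\"obius inversion over $V_1$ now gives
\[
\sum_{\substack{\rho\in\Irr(P\mid\lambda)\\ Q_\rho=Q_0}}\omega_\rho(a,b)=\sum_{\substack{\rho\in\Irr(P/Z)\\ Q_\rho\cap Q_\lambda=Q_0}}\omega_\rho(a,b),
\]
where both sums are over $\gen{a,b}$-invariant characters.

Sum over $b\in B_\lambda$. Each $\rho$ contributes $|B_\rho\cap B_\lambda|$ if $\omega_\rho(a,\cdot)$ is trivial on this group, and $0$ otherwise. The right side is positive because of $\rho_0$. So some $\rho$ on the left makes a nonzero contribution. Since $B_\rho\le B_\lambda$ for such $\rho$, we are done.
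\end{proof}

For later use, we prove Theorem \ref{C} relative to a central character.

\begin{hyp}\label{H}
The subgroups $S\le X\le L$ are normal in $G$. The groups $S$ and $L/X$ are $q'$-groups, $X/S$ is a $q$-group, and $G/L$ is nilpotent. Either $S$ is nilpotent or $X/SO_q(X)$ is abelian. Finally, $Z\le X$ is a central $q$-subgroup of $G$, $\zeta\in\Irr(Z)$, and all members of $\Irr(G\mid\zeta)$ are monomial.
\end{hyp}

\begin{theorem}\label{main}
Assume Hypothesis \ref{H}. Let $\sigma\in\Irr(S)$ and $U=X_\sigma/S$, and let $\delta\in\Irr(U)$ lie over $\zeta$. If $a\in G_\sigma/S$ is a $q'$-element that fixes $\delta$, then $\delta$ is $\gen a$-monomial.
\end{theorem}

\begin{proof}
Suppose not, and choose $(\sigma,\delta,a)$ to be a counterexample with $|U|$ maximal. Let $B$ be the centralizer of $a$ in the stabilizer of $(U,\delta)$ in $G/S$. Let $\mathcal S$ be the set of $a$-invariant $\tau\in\Irr(S)$ with $X_\tau/S=U$. We claim that
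\begin{equation}\label{good}
\text{some $\tau\in\mathcal S$ has $\omega_\tau(a,b)=1$ for all $b\in B_\tau$.}
\end{equation}

Suppose first that $S$ is nilpotent. Let $P$ be a Sylow $p$-subgroup of $S$, with corresponding factor $\sigma_p$ of $\sigma$, and work modulo $O_{p'}(S)$. Let $R$ be a Sylow $q$-subgroup of $X_{\sigma_p}$. Apply Lemma \ref{nilp} in $N_G(R)$ to $C_P(R)$, the $q$-group $N_X(R)/C_P(R)$, and the Glauberman correspondent of $\sigma_p$. Let $\tau_p\in\Irr(P)$ correspond to the resulting character. Then $R$ is a Sylow subgroup of its normalizer in $X_{\tau_p}$, so $X_{\tau_p}=X_{\sigma_p}$. The stabilizer of $\tau_p$ normalizes this group, so $\omega_{\tau_p}(a,\cdot)$ is trivial by Theorem \ref{glau}. The product of the $\tau_p$ satisfies \eqref{good}.

Now suppose that $X/SO_q(X)$ is abelian. Since $O_q(X)$ centralizes $S$, the subgroup $U$ is normal in $X/S$. For $b\in B$, let $t(b)$ be the sum of $\omega_\tau(a,b)$ over the $b$-invariant $\tau\in\mathcal S$. We show that $t(b)\ge0$ when $b$ is a $q'$-element.

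Put $A=\gen{a,b}$, and take $x$ and $y$ as in Lemma \ref{witt}(c). Then $A=\gen{x,y}$ and $\omega_\tau(x,y)=\omega_\tau(a,b)$. Consider an $A$-invariant $\tau\in\Irr(S)$ for which $U_1=X_\tau/S$ satisfies
\begin{equation}\label{weak}
U\le U_1\quad\text{and}\quad C_{U_1}(y)=C_U(y).
\end{equation}
Let $\delta_1\in\Irr(U_1)$ be the $y$-invariant character whose Glauberman correspondent is $\delta_y$. It is $A$-invariant and lies over $\zeta$. By Lemma \ref{witt}(a) and (b), it fails to be $\gen{a_1}$-monomial for some $a_1\in A$. So $(\tau,\delta_1,a_1)$ is a counterexample, and maximality gives $U_1=U$.

Thus $t(b)$ is the sum of $\omega_\tau(x,y)$ over the $A$-invariant $\tau$ that satisfy \eqref{weak}. Let $R$ be a Sylow $q$-subgroup of $X_\sigma$. The group $N_G(R)/C_S(R)=N_{G/S}(U)$ contains $A$ and $D=C_{X/S}(y)$. By Theorem \ref{glau}, $t(b)$ is the sum in Theorem \ref{D} for the normal subgroup $C_S(R)$ of $N_G(R)$, with $D_0=C_U(y)$. So $t(b)\ge0$.

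Let $B_1$ be the preimage in $B$ of the normal $q$-complement of $G/X$. If $b\in B_1$, then its $q$-part $b_q$ lies in $X/S$. So $t(b)=t(b_{q'})$ if $b_q\in U$, and $t(b)=0$ otherwise. Since $t(1)>0$, we obtain
\[
0<\sum_{b\in B_1}t(b)=\sum_{\tau\in\mathcal S}\ \sum_{b\in B_1\cap B_\tau}\omega_\tau(a,b).
\]
Hence $\omega_\tau(a,\cdot)$ is trivial on $B_1\cap B_\tau$ for some $\tau\in\mathcal S$. This linear character has $q'$-order and $B/B_1$ is a $q$-group, so \eqref{good} follows.

Take $\tau$ as in \eqref{good}, and put $T=G_\tau$ and $\theta=\hat\tau\delta\in\Irr(X_\tau)$. Let $c$ be the coset of $X_\tau$ containing $a$. Extend $\hat\tau$ to $\gen{X_\tau,c}$, and multiply by the canonical extension of $\delta$. This gives an extension $\tilde\theta$ of $\theta$. By coprime action, every element of $T_\delta/X_\tau$ that centralizes $c$ is represented in $B_\tau$. It therefore fixes $\tilde\theta$, by \eqref{good}.

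Let $f$ be the function on $\gen{X_\tau,c}$ that equals $\tilde\theta$ on $c$ and vanishes elsewhere. Then $f$ is a linear combination of extensions of $\theta$, and on $c$ the induced function $f^{T_\delta}$ is a positive multiple of $\tilde\theta$. So some $\xi\in\Irr(T_\delta\mid\theta)$ does not vanish identically on $c$.

Now $\xi^G$ is irreducible and lies over $\zeta$, so it is monomial. By Lemma \ref{cliff}(b), $\xi^T$ is $q$-monomial. By Lemma \ref{vertex}, $\delta$ is $\gen a$-monomial, a contradiction.
\end{proof}

Theorem \ref{C} follows from the case $Z=1$ and Lemma \ref{witt}(a).

\section{Normal subgroups}

We pass from vertices to normal subgroups using the linear reductions of Dade and Loukaki (see \cite{L1}). Let $M\lhd G$. Start with $(G_0,A_0,\lambda_0)=(G,1,1)$. At step $i$, choose $A_i\lhd G_{i-1}$ with $A_{i-1}\le A_i\le M$ and a linear character $\lambda_i$ of $A_i$ extending $\lambda_{i-1}$, and let $G_i$ be the stabilizer of $\lambda_i$ in $G_{i-1}$. We call any resulting triple $(\Gamma,A,\lambda)$ a \emph{reduction inside $M$}. Given $M\le T\le G$, it \emph{lies under} $\chi\in\Irr(T)$ if $\chi$ is induced from a member of $\Irr(T\cap\Gamma\mid\lambda)$.

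Repeated use of the Clifford correspondence and Lemma \ref{cliff}(a) gives the following, for $M\le T\le G$.
\begin{enumerate}
\item[(R1)] Each $\chi'\in\Irr(T\cap\Gamma\mid\lambda)$ induces irreducibly to $T$. If $(\chi')^T$ is monomial (or $q$-monomial), then so is $\chi'$.
\item[(R2)] If $\theta'\in\Irr(M\cap\Gamma\mid\lambda)$ and $\theta=(\theta')^M$, then $G_\theta=M\Gamma_{\theta'}$, and the reduction lies under every member of $\Irr(T\mid\theta)$.
\end{enumerate}
A reduction under $\chi$ can be continued inside $M$ until it is \emph{maximal}, meaning that $A/\ker\lambda$ contains every abelian normal subgroup of $\Gamma/\ker\lambda$ that lies in $(M\cap\Gamma)/\ker\lambda$. If this last group is nilpotent, then its Sylow subgroups are reduced in $\Gamma/\ker\lambda$.

The first lemma is a variant of a theorem of Loukaki \cite{L1,L2}.

\begin{lemma}\label{cent}
Let $E\le M$ be normal in $\Gamma$, where $E$ is a reduced $q$-subgroup and $M/E$ is a $q'$-group. Let $\Gamma_1\ge M$ have $q$-power index in $\Gamma$. Suppose that $\Gamma_1$ has a monomial irreducible character of $q$-power degree lying over a faithful character of $Z=Z(E)$. Then the $q'$-elements of $M$ centralize $E$.
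\end{lemma}

\begin{proof}
Write the character as $\mu^{\Gamma_1}$, where $\mu$ is a linear character of $J$. Then $Z\le J$, and $J$ contains a Hall $q'$-subgroup $S$ of $M$. Put $E_1=[E,S]Z\lhd\Gamma$, $D=J\cap E_1$ and $C=N_J(S)$. Then $E_1/Z$ is nondegenerate, and $J=DC$ by the Frattini argument and coprime action. Also $D$ is abelian, since $\mu$ is faithful on $Z$.

We claim that $C_{E_1}(D)=D$. Following Baer, make $E_1$ into an abelian group by $u+v=uv[v,u]^{1/2}$. Automorphisms are additive, and commuting elements have the same sum and product. We have $E_1=Z\oplus Y$, where $Y$ is the additive commutator of $E_1$ with $S$. The summand $Y$ is $C$-invariant, and $D\cap Y=[D,S]\le\ker\mu$.

If the claim fails, choose $e\in Y\setminus D$ centralizing $D$. Let $j=dc\in J$ with $d\in D$ and $c\in C$. Then $eje^{-1}=je^ce^{-1}$. If this lies in $J$, then $e^ce^{-1}\in D$, and so $e^ce^{-1}=e^c-e\in D\cap Y$. Hence $\mu(eje^{-1})=\mu(j)$. By Mackey's criterion, this contradicts the irreducibility of $\mu^{\Gamma_1}$.

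Thus $E_1/Z$ is hyperbolic for $J$, and hence for $\Gamma$ by Theorem \ref{dade}(b). It is also anisotropic, so $E_1=Z$. Therefore $S$ centralizes $E$.
\end{proof}

Next we put Theorem \ref{main} in a form that survives reduction.

\begin{lemma}\label{sub}
Assume Hypothesis \ref{H}. Let $M\lhd G$ with $Z\le M\le L$, and let $\theta\in\Irr(M\mid\zeta)$. Let $Q\le L_\theta$ be a $q$-subgroup such that $|L_\theta:MQ|$ is prime to $q$. Let $x\in G_\theta$ be a $q'$-element normalizing $Q$, and put $T=MQ\gen x$. Then every $\chi\in\Irr(T\mid\theta)$ is $q$-monomial.
\end{lemma}

\begin{proof}
Put $S_0=S\cap M$. The group $X\cap MQ$ is normal of $q'$-index in $T$, and it has normal $q$-complement $S_0$. Let $\sigma\in\Irr(S_0)$ lie under $\theta$, and let $U_1$ be a Sylow $q$-subgroup of $T_\sigma$. Then $\chi$ is induced from a character $\xi$ lying over some $\hat\sigma\delta_1$, where $\delta_1\in\Irr(U_1)$. Here $\xi$ is a character of the stabilizer $S_0U_1H$ of $\hat\sigma\delta_1$ in $T$, where $H$ is a $q'$-group normalizing $U_1$.

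By Theorem 6.16 of \cite{I2}, $\xi$ is the product of a character of $q'$-degree and an extension of $\delta_1$. So it suffices to show that $\delta_1$ is $\gen y$-monomial for each $y\in H$.

Let $U\ge U_1$ be a Sylow $q$-subgroup of $X_\sigma$. We claim that $\delta=(\delta_1)^U$ is irreducible. Put $U_0=U\cap M=U_1\cap M$, and let $\delta_0\in\Irr(U_0)$ lie under $\delta_1$. The group $U_{\delta_0}$ fixes the irreducible constituent $(\hat\sigma\delta_0)^{M\cap X}$ of $\theta_{M\cap X}$, and it centralizes the $q'$-group $M/(M\cap X)$. By coprime action, it fixes $\theta$. Hence
\[
|U_{\delta_0}:U_0|\le|L_\theta:M|_q=|T:M|_q=|(U_1)_{\delta_0}:U_0|.
\]
The last equality holds because $T$ is the product of $M$ and the stabilizer of $(\sigma,\hat\sigma\delta_0)$, by the Frattini argument. So $U_{\delta_0}\le U_1$, and the claim follows from the Clifford correspondence.

Let $y\in H$. By Lemma \ref{up}, some $y$-invariant $\tau\in\Irr(S)$ has $X_\tau=SU$. Identifying $U$ with $SU/S$, we see that $y$ fixes $\delta$, which lies over $\zeta$. By Theorem \ref{main}, $\delta$ is $\gen y$-monomial. By \eqref{ind}, so is $\delta_1$.
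\end{proof}

We now come to the result from which Theorem \ref{A} follows.

\begin{theorem}\label{limit}
Let $G$, $F$ and $L$ be as in Theorem \ref{A}, and let $\theta\in\Irr(L)$. Then there is a reduction $(\Gamma,A,\lambda)$ inside $L$, lying under $\theta$, such that $\Gamma/\ker\lambda$ is nilpotent.
\end{theorem}

\begin{proof}
Fix an irreducible constituent of $\theta_F$. For each prime $q$ dividing $|G|$, choose a maximal reduction $(\Gamma_q,A_q,\lambda_q)$ inside $O_q(F)$, lying under the corresponding factor of this constituent. The Sylow subgroups of $F$ centralize each other. So these reductions may be carried out one after another, in any order, and they give a single reduction under $\theta$ with group $\bigcap\Gamma_q$.

We check that $\bar G=\Gamma_q/\ker\lambda_q$ satisfies Hypothesis \ref{H}, with $Z=\bar A_q$ and $\zeta=\lambda_q$. Bars denote the images of intersections with $\Gamma_q$. The characters over $\zeta$ are monomial by (R1). If $L/F$ has a normal Sylow $q$-subgroup, we take $S=O_{q'}(\bar F)$.

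Otherwise, let $E=O_q(\bar F)$, which is reduced. Then $\bar L/E$ has abelian Sylow $q$-subgroups, and so has $q$-length at most $1$. There is a $q$-special character of $\bar G$ over $\zeta$ \cite{Gj}. By Lemma \ref{cent}, the preimage of $O_{q'}(\bar L/E)$ has the form $E\times S$. In either case, we let $X$ be the product of $S$ and a Sylow $q$-subgroup of $\bar L$.

Choose a normal series $F=M_0\le\dots\le M_k=L\le M_{k+1}=G$ with nilpotent factors. We continue the reduction under $\theta$ until it is maximal inside $M_0$, then inside $M_1$, and so on up to $M_k$. Let $(\Gamma,A,\lambda)$ be the triple at stage $i$, and put $K=\ker\lambda$. We assume that $(M_i\cap\Gamma)/K$ is nilpotent, and prove that $(M_{i+1}\cap\Gamma)/K$ is nilpotent. The theorem then follows by induction.

Write $M=M_i$ and $M^*=M\cap\Gamma$. Fix $q$, and write $M^*/K=S_1\times E$, where $E$ is the Sylow $q$-subgroup. It suffices to show, for each $q$, that the $q'$-elements of $(M_{i+1}\cap\Gamma)/K$ centralize $E$. We may regard the reduction as beginning with $(\Gamma_q,A_q,\lambda_q)$. So we may replace $G$ by $\bar G$ and assume Hypothesis \ref{H}. This does not change $\Gamma/K$.

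Let $\Gamma_1/(X\cap\Gamma)$ be the normal $q$-complement of $\Gamma/(X\cap\Gamma)$. Then $\Gamma_1=(S\cap\Gamma)QH$, where $Q$ is a Sylow $q$-subgroup of $L\cap\Gamma$ and $H$ is a $q'$-group normalizing $Q$. Choose a $q$-special character $\beta$ of $\Gamma_1/K$ lying over the $q$-part of $\lambda$. Then $S\cap\Gamma\le\ker\beta$, and $\delta=\beta_Q$ is irreducible and $H$-invariant.

The Sylow subgroups of $M^*/K$ are reduced, so there is a unique $\theta'\in\Irr(M^*\mid\lambda)$. Put $\varphi=(\theta')^M$. By (R2), $G_\varphi=M\Gamma$, and so $|L_\varphi:MQ|$ is prime to $q$.

Fix $x\in H$, and put $T=MQ\gen x$, so that $T\cap\Gamma=M^*Q\gen x$. Let $\alpha\in\Irr(S_1)$ lie under $\theta'$, and let $X_1=S_1(QK/K)$. The character $\hat\alpha\delta$ of $X_1$ is invariant under $x$, so it extends to a character $\chi'$ of $(T\cap\Gamma)/K$ lying over $\lambda$. By Lemma \ref{sub} and (R1), $\chi'$ is $q$-monomial. Since $\chi'$ restricts irreducibly to $X_1$, it does not vanish identically on any coset of $X_1$. By Lemma \ref{vertex}, $\delta$ is $\gen x$-monomial.

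By Lemma \ref{witt}(a), $\delta$ is $H$-monomial, and so $\beta$ is monomial. Now apply Lemma \ref{cent} in $\Gamma/K$ to $E$ and the preimage of the normal $q$-complement of $(M_{i+1}\cap\Gamma)/M^*$. This preimage lies in $\Gamma_1/K$ and contains all $q'$-elements of $(M_{i+1}\cap\Gamma)/K$. So these elements centralize $E$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The hypothesis on $F$ and $L$ passes to subgroups. By induction, it suffices to treat a normal subgroup $N$ of prime index. Replacing $L$ and $F$ by their intersections with $N$, we may assume that $L\le N$.

Let $\chi\in\Irr(N)$, and apply Theorem \ref{limit} to an irreducible constituent of $\chi_L$. By (R2), $\chi$ is induced from a character of the nilpotent group $(N\cap\Gamma)/\ker\lambda$. So $\chi$ is monomial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
Parts (a) and (b) are special cases of Theorem \ref{A}. For (c), it again suffices to treat a normal subgroup $N$ of prime index. Let $W$ be the smallest normal subgroup of $G$ whose quotient has Fitting height at most $3$. Then $W\le G'''\le N$, so $W$ is abelian. An abelian residual for a saturated formation is complemented \cite[Theorem IV.5.18]{DH}, so $G=W\rtimes H$ for some $H$.

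Each $\lambda\in\Irr(W)$ extends to a linear character $\tilde\lambda$ of $WH_\lambda$. By Lemma \ref{cliff}(a), $\tilde\lambda\psi$ is monomial for every $\psi\in\Irr(H_\lambda)$. Hence $H_\lambda$ is an $M$-group, and so is $N\cap H_\lambda$ by (a). The irreducible characters of $N$ over $\lambda$ are induced from the characters $\tilde\lambda\eta$ with $\eta\in\Irr(N\cap H_\lambda)$, and are therefore monomial.
\end{proof}

It is natural to ask how far the hypothesis on $L/F$ can be weakened. In the proof of Theorem \ref{main}, Theorem \ref{D} controls only those elements of $C_{X/S}(y)$ that normalize the vertex subgroup $U$. We assumed that $X/SO_q(X)$ is abelian in order to ensure that all of them do. Does Theorem \ref{main} hold with no condition on $S$ or on $X/SO_q(X)$? If so, the arguments of this section prove Theorem \ref{A} whenever $L/F$ has $q$-length at most $1$ for every prime $q$. We have not been able to decide this, and groups of larger $q$-length appear to need a further idea.

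\begin{thebibliography}{99}
\bibitem{CL} J. P. Cossey and M. L. Lewis, Counting lifts of Brauer characters, arXiv preprint, July 2010.
\bibitem{D1} E. C. Dade, Normal subgroups of $M$-groups need not be $M$-groups, Math. Z. 133 (1973), 313--317.
\bibitem{D2} E. C. Dade, A correspondence of characters, Proc. Sympos. Pure Math. 37 (1980), 401--403.
\bibitem{D3} E. C. Dade, Monomial characters and normal subgroups, Math. Z. 178 (1981), 401--420.
\bibitem{DH} K. Doerk and T. Hawkes, \emph{Finite Soluble Groups}, de Gruyter, 1992.
\bibitem{Do} L. Dornhoff, $M$-groups and $2$-groups, Math. Z. 100 (1967), 226--256.
\bibitem{Gj} D. Gajendragadkar, A characteristic class of characters of finite $\pi$-separable groups, J. Algebra 59 (1979), 237--259.
\bibitem{Ga} P. X. Gallagher, The number of conjugacy classes in a finite group, Math. Z. 118 (1970), 175--179.
\bibitem{Gu} E. L. Gunter, $M$-groups with Sylow towers, Proc. Amer. Math. Soc. 105 (1989), 555--563.
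\bibitem{I1} I. M. Isaacs, Characters of solvable and symplectic groups, Amer. J. Math. 95 (1973), 594--635.
\bibitem{I2} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.
\bibitem{I3} I. M. Isaacs, Characters of $\pi$-separable groups, J. Algebra 86 (1984), 98--128.
\bibitem{I4} I. M. Isaacs, \emph{Characters of Solvable Groups}, Grad. Stud. Math. 189, Amer. Math. Soc., 2018.
\bibitem{IN} I. M. Isaacs and G. Navarro, Character correspondences and irreducible induction and restriction, J. Algebra 140 (1991), 131--140.
\bibitem{Le} M. L. Lewis, $M$-groups of order $p^aq^b$: a theorem of Loukaki, J. Algebra Appl. 5 (2006), 465--503.
\bibitem{L1} M. Loukaki, \emph{Normal subgroups of odd-order monomial $p^aq^b$ groups}, Ph.D. thesis, University of Illinois, 2001, arXiv:math/0412386.
\bibitem{L2} M. Loukaki, Extendible characters and monomial groups of odd order, J. Algebra 299 (2006), 778--819.
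\bibitem{P} A. E. Parks, Nilpotent by supersolvable $M$-groups, Canad. J. Math. 37 (1985), 934--962.
\bibitem{T} A. Turull, Above the Glauberman correspondence, Adv. Math. 217 (2008), 2170--2205.
\bibitem{W} R. W. van der Waall, On the embedding of minimal non-$M$-groups, Indag. Math. 36 (1974), 157--167.
\end{thebibliography}

\end{document}
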